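\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sb}{\mathbb S}
\newcommand{\GG}{\mathbb G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\pf}{\mathfrak p}
\newcommand{\gf}{\mathfrak g}
\newcommand{\uf}{\mathfrak u}
\newcommand{\nf}{\mathfrak n}
\newcommand{\xf}{\mathfrak x}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Hd}{\mathrm H}
\newcommand{\eps}{\varepsilon}
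\newcommand{\logBK}{\log_{\mathrm{BK}}}
\newcommand{\expBK}{\exp_{\mathrm{BK}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\LocReal}{LocReal}
\DeclareMathOperator{\spe}{sp}

\title[Period loops and localization maps]{$p$-Adic period loops at every finite place and the computation of localization maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Dan-Cohen showed that, at a place of good reduction, the localization-realization map of Chabauty--Kim theory is evaluation of cocycles at a $p$-adic period loop. Their aim is to compute this map. That it can always be computed is Kim's Hypothesis [H].

We strengthen their theorem in two ways. First, we remove the assumption on the place. For every smooth variety over a number field and every finite place, localization is given by evaluation at a tangent vector to the unipotent motivic Galois group. Its base point is a period loop, and its direction records monodromy.

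Second, we make the theorem effective. For every hyperbolic curve, every depth and every finite place, we give an algorithm that computes equations for the Bloch--Kato Selmer scheme, and the localization-realization map, to any $p$-adic precision. Its termination depends on no conjecture. This proves Hypothesis [H].
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$p$-adic periods and localization maps}

Let $X$ be a hyperbolic curve over a number field $K$, let $\pi$ be a finite-type quotient of its unipotent fundamental group, and let $\pf$ be a place of $K$ above $p$. Kim's method \cite{Kim09} locates the integral points of $X$ by means of the \emph{localization-realization map}, which goes from a global Selmer scheme to the homogeneous space $F^0\backslash\pi_\dR$. For projective curves over $\Q$ and odd primes of good reduction, Zehavi \cite{Zeh} has recently shown that the image of this map is not dense once the depth is large. To find the image, one has to know the map. Kim assumed in \cite[\S2]{Kim12a} that it can be computed, and called this assumption Hypothesis [H].

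To our knowledge, [H] has remained open. Computations exist for special quotients $\pi$, as in quadratic Chabauty \cite{BDMTV} and its cubic extension \cite{BBD}. For the thrice-punctured line there are algorithms in every depth \cite{DC,DCC}, whose termination depends on conjectures; see also \cite{CDL}. These rest on the period point of Chatzistamatiou--\"Unver \cite{CU}.

The main theorem of Corwin and Dan-Cohen \cite[\S\S1.4, 8.4]{CDC} carries this foundation over to all hyperbolic curves: the localization-realization map is evaluation of cocycles at a period loop $\uf^L_\pf$. It requires good reduction at $\pf$, both for the curve and for the torsors under consideration. It also gives no general way to compute, since a function must first be written in terms of motivic iterated integrals before it can be evaluated at the loop. We remove the restriction on $\pf$, and we give an algorithm for the map.

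\subsection{Beyond good reduction}\label{setup}

Let $S$ be any set of finite places of $K$. Consider motivic structures (resp.\ strongly geometric $p$-adic Galois representations) over $K$ in the sense of \cite[\S3]{CDC}. Let $\Tc_S$ be the category of those that are lisse outside $S$ and whose weight-graded pieces lie in the Tannakian category generated by abelian varieties and Artin motives. It contains the categories $\mathbf{SM}_{K,S}(\Q,J)$ (resp.\ their Galois analogues) used in \cite{CDC}. If $S$ consists of all finite places, it contains the unipotent fundamental group of every pointed, smooth, geometrically connected variety over $K$.

Put $E=K_\pf$, and let $G$ be the Galois group of $\Tc_S$ at the de Rham fiber functor over $E$. A choice of arithmetic Hodge path gives a decomposition $G=U\rtimes\GG_\Hd$ with $U$ prounipotent. For each unipotent group $\pi$ in $\Tc_S$ with negative weights, it also gives an isomorphism
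\[
H^1(\Tc_S;\pi)_E\simeq Z^1(U;\pi_\dR)^{\GG_\Hd},\qquad P\mapsto c_P .
\]
When $\pf\in S$, localization lands in $H^1_g$ rather than $H^1_f$. In \S\ref{sec:geometry} we describe a monomorphism
\[
(\logBK,\mu)\colon H^1_g(E;\pi)\hookrightarrow\Res_{E/\Qp}\big(F^0\backslash\pi_\dR\times\Lie\pi_\dR\big).
\]
The locus $\mu=0$ is $H^1_f$, and there $\logBK$ is the usual non-abelian Bloch--Kato logarithm. We put $\LocReal=\logBK\circ\loc_\pf$.

\begin{thmA}
Let $\pf$ be any finite place of $K$, in $S$ or not. There are elements $\uf_\pf\in U(E)$ and $\nf_\pf\in\Lie U$ with the following property. For every $\pi$ as above, every $\Qp$-algebra $R$ and every $P\in H^1(\Tc_S;\pi)(R)$,
\begin{gather*}
\LocReal(P)=F^0\cdot c_P(\uf_\pf),\\
c_P\big(\exp(\eps\nf_\pf)\,\uf_\pf\big)=c_P(\uf_\pf)\exp\big(\eps\,\mu(\loc_\pf P)\big)\qquad(\eps^2=0).
\end{gather*}
In particular, evaluation at the tangent vector $\exp(\eps\nf_\pf)\uf_\pf$ determines $\loc_\pf P$. If $\pf\notin S$, then $\nf_\pf=0$ and $\uf_\pf=\uf_\pf^L$.
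\end{thmA}

The case $\pf\notin S$ is the theorem of \cite{CDC}. For $\pf\in S$ the direction $\nf_\pf$ cannot be omitted. For example, on the Kummer torsor of $z$ under $\Q(1)$, the maps $\logBK$ and $\mu$ give, up to sign, the Iwasawa logarithm of $z$ and its valuation.

\subsection{Chabauty--Kim setup}

Now let $X$ be a hyperbolic curve with a point $b\in X(K)$. Let $S$ be a finite set of finite places outside which $X$ has good reduction and $b$ is integral. Let $\pi$ be the depth $n$ quotient of the $\Qp$-unipotent \'etale fundamental group at $b$. The Selmer scheme $H^1_{f,S}(K;\pi)$ classifies the torsors that are de Rham at the places above $p$, and unramified (crystalline, if above $p$) at the places outside $S$. It equals $H^1(\Tc_S;\pi)$ for the Galois version of $\Tc_S$, and the motivic Selmer functor maps to it.

A $p$-adic number is \emph{computable} if a program returns it modulo $p^k$ for each $k$. To compute a polynomial is to produce such programs for its finitely many coefficients.

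\begin{thmB}
There is an algorithm which, given $K,X,b,S,n$ and any finite place $\pf$, halts and returns
\begin{enumerate}
\item computable equations presenting $H^1_{f,S}(K;\pi)$ as a closed subscheme of an affine space over $\Qp$, and
\item coordinates on $F^0\backslash\pi_\dR$, and computable polynomials that give the evaluation map $\LocReal$ in these coordinates.
\end{enumerate}
In the same coordinates, it computes the image in $F^0\backslash\pi_\dR$ of any algebraic point of $X(E)$. If $\pf\notin S$ is unramified over $p$, as in \cite{Kim09}, one can use the algebraic coordinates of the de Rham fundamental group. In particular, Kim's Hypothesis \textup{[H]} holds.
\end{thmB}

The path that defines the period loop is itself computable on each given object (Corollary~\ref{cor:path}).

\subsection{Remarks on Selmer scheme images}

Computable $p$-adic numbers form a field, and scheme-theoretic images commute with field extension. So the image of $\LocReal$ is cut out by computable polynomials. Elimination finds them after finitely many tests of whether a computable number is zero. If every number that vanishes modulo $p^k$ is treated as zero, the resulting equations are therefore correct for all sufficiently large $k$.

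We have no bound on this $k$. Thus we compute the map, but we do not obtain an algorithm for the dimension of its image. Nor do we claim the effective separation of rational points that Kim draws from [H] in \cite[Observation 1]{Kim12a}, since that argument also needs exact tests of vanishing. The algorithm uses exhaustive searches and is not meant to be practical.

\subsection{Proof sketch}

At a bad place, Frobenius no longer singles out a splitting of the weight filtration. The substitute is due to Vologodsky \cite{Vol} for path torsors and to Betts--Litt \cite{BL} for mixed Weil--Deligne representations; the mixed Tate case is in \cite{CU}. Betts and Litt also show that $H^1_g$ is the product of $H^1_e$ and a vector space. In \S\ref{sec:path} we recast their splitting in terms of a filtered period ring. Theorem A then follows along the lines of \cite[\S6]{CDC}. The recasting has a further use: it reduces $H^1_g$ for $\pi$ to $H^1_e$ for a larger group $\tilde\pi$ (Proposition~\ref{prop:log}).

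Most of the new work is in Theorem B. Approximate solutions of linear equations need not be close to exact ones, so each step needs a dimension or a constant known in advance. In \S\ref{sec:periods} we show that approximate periods of a de Rham representation are close to true periods, with an explicit constant. This lets us compute $D_\dR$ and the non-abelian Bloch--Kato exponential. In \S\ref{sec:CK} we compute a finite presentation of the relevant global Galois group, using the Euler characteristic formula to know when all relations have been found. The Selmer scheme is then given by equations, and its dimension is never needed. Finally, we recover algebraic de Rham coordinates by interpolation along a small disc in $X$. The device of stopping a search by means of a known dimension is used for \'etale cohomology in \cite{PTvL,MO}.

\subsection{Notations and conventions}

We write $G_E$ for the absolute Galois group of $E$, $C$ for the completion of $\overline E$, and $\chi$ for the cyclotomic character, which has Hodge--Tate weight $1$. Unadorned tensor products are over $\Qp$, and $R$ is a $\Qp$-algebra with trivial Galois action. We use Fontaine's rings, the map $\theta\colon B_\dR^+\to C$, and $B_e=B_\cris^{\varphi=1}$. Fix a compatible system $p^\flat$ of $p$-power roots of $p$, and put
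\[
s=t^{-1}\log\big([p^\flat]/p\big)\in B_\dR^+ .
\]
With the branch $\log p=0$, the ring $B_\st\subset B_\dR$ is the polynomial ring $B_\cris[s]$, with $\varphi(s)=s$ and $N=-t^{-1}d/ds$. We use the following facts.
\begin{enumerate}
\item[(F1)] $B_e\cap B_\dR^+=\Qp$ and $B_e+B_\dR^+=B_\dR$ \cite[Proposition 1.17]{BK}.
\item[(F2)] For $V$ de Rham, $D_\dR(V)\to(V\otimes B_\dR/B_\dR^+)^{G_E}$ is onto \cite[Lemma 3.8.1]{BK}.
\item[(F3)] De Rham representations are potentially semistable \cite{Ber}. Hence the functor $D_\st(V)=(V\otimes B_\st)^{G_E}$ is exact on them.
\end{enumerate}

Torsors are right torsors. Cocycles with values in the $R$-points of a unipotent group are continuous, with coordinates in a finite-dimensional subspace of $R$. The subfunctors $H^1_e$, $H^1_f$, $H^1_g$ consist of the torsors with an invariant point over $B_e\otimes R$, $B_\cris\otimes R$, $B_\dR\otimes R$ respectively. We divide by $F^0$ on the left; inversion gives Kim's convention.

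\section{Construction of the Arithmetic Semistable Path}\label{sec:path}

\subsection{Mixed representations}\label{mixed}

A de Rham representation $V$ of $G_E$ is \emph{pure of weight $w$} if its Weil--Deligne representation satisfies the weight--monodromy condition. This means that the Frobenius eigenvalues are Weil numbers, and that $N^j$ maps the part of weight $w+j$ isomorphically onto the part of weight $w-j$ for all $j\ge0$. Purity is preserved by sums, summands, duals and tensor products. A \emph{mixed representation} is a de Rham representation with a finite increasing filtration $W$ such that $\gr_w$ is pure of weight $w$ for all $w$. Morphisms preserve $W$.

Let $D^j(V)$ be the generalized $p^{-j}$-eigenspace of the $\Qp$-linear operator $\varphi$ on $D_\st(V)$. It is exact in $V$ by (F3). Since $N\varphi=p\varphi N$, purity of weight $-r<0$ gives an isomorphism
\begin{equation}\label{eq:lefschetz}
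N^r\colon D^0(V)\xrightarrow{\ \sim\ }D^r(V).
\end{equation}

\subsection{A filtered period ring}

For $r\ge1$ let $\Sb_r\subset\Qp[s]$ be the space of polynomials of degree less than $r$. We have $g(s)=\chi(g)^{-1}(s+\eta(g))$, where $\eta$ is the Kummer cocycle of $p^\flat$. So $\Sb_r$ is a semistable representation with Hodge--Tate weights $0,-1,\dots,1-r$. Put
\[
\BB_0=\Qp,\qquad \BB_r=B_e\otimes\Sb_r=B_\st^{\varphi=1,\,N^r=0}\quad(r\ge1).
\]
Then $\BB_i\BB_j\subset\BB_{i+j}$. For a mixed representation $M$, put
\[
\BB(M)=\sum_{r\ge0}W_{-r}M\otimes\BB_r\ \subset\ M\otimes B_\st .
\]

\begin{lemma}[cf.\ {\cite[\S2.1]{BL}}]\label{lem:lift}
The projection $\BB(M)^{G_E}\to(\gr_0M)^{G_E}$ is bijective.
\end{lemma}

\begin{proof}
We may assume $M=W_0M$. Fix $\bar v\in(\gr_0M)^{G_E}$. In a basis adapted to $W$, one sees that a lift $v\in D_\st(M)$ of $\bar v$ lies in $\BB(M)$ if and only if $\varphi v=v$ and
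\begin{equation}\label{eq:vol}
N^iv\in W_{-i-1}\quad\text{for all }i\ge1.
\end{equation}
We claim that exactly one lift $v\in D^0(M)$ satisfies \eqref{eq:vol}. Suppose this is known for $M/W_{-r}$, where $r\ge1$, and lift the solution to $v\in D^0(M/W_{-r-1})$. The conditions with $i<r$ hold for any such lift. Moreover $N^rv\in D^r(\gr_{-r}M)$, because $N^{r-1}v\in W_{-r}$ if $r\geq2$, and $N\bar v=0$ if $r=1$. By \eqref{eq:lefschetz}, exactly one correction of $v$ by $D^0(\gr_{-r}M)$ achieves $N^rv=0$. This proves the claim. Since $\varphi v$ satisfies the same conditions, $\varphi v=v$.
\end{proof}

\begin{theorem}\label{thm:path}
For each mixed representation $M$ there is a unique
\[
\tau^\st_M\in\BB\big(\Hom(\gr M,M)\big)^{G_E}
\]
inducing the identity on $\gr M$. It is invertible, with inverse in $\BB(\Hom(M,\gr M))$. It is natural in $M$ and compatible with tensor products. It therefore defines a tensor isomorphism
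\[
\tau^\st\colon D_\dR\circ\gr\xrightarrow{\ \sim\ }D_\dR .
\]
If $M$ is crystalline, $\tau^\st_M$ is the unique Frobenius-equivariant splitting of $W$.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem:lift}. The spaces $\BB(\Hom(-,-))$ are closed under composition and tensor product, and they contain the morphisms of mixed representations. By the lemma, an identity between their invariant elements can be checked on $\gr$. This proves naturality and compatibility with tensor products. It also shows that the lift of the identity to $\BB(\Hom(M,\gr M))^{G_E}$ is the inverse. If $M$ is crystalline, then $N=0$, so distinct graded pieces have disjoint Frobenius eigenvalues and only one splitting commutes with $\varphi$.
\end{proof}

We call $\tau^\st$ the \emph{arithmetic semistable path}. It is defined whether or not $M$ is semistable.

\section{Localization-Realization Maps at an Arbitrary Place}\label{sec:geometry}

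\subsection{The exponential}\label{exp}

Let $\Delta$ be a unipotent group over $\Qp$ with an action of $G_E$ for which $\Lie\Delta$ is de Rham. Let $\Delta=\Delta^1\supset\Delta^2\supset\cdots$ be a finite stable filtration with $[\Delta^i,\Delta^j]\subset\Delta^{i+j}$, and put $V_r=\Delta^r/\Delta^{r+1}$. Let $\Delta_\dR$ be the unipotent group over $E$ with Lie algebra $D_\dR(\Lie\Delta)$. Then
\[
\Delta_\dR(E\otimes R)=\Delta(B_\dR\otimes R)^{G_E},\qquad
F^0\Delta_\dR(E\otimes R)=\Delta(B^+_\dR\otimes R)^{G_E}.
\]
The following description of the exponential is known; see \cite{Kim12b,Bet}. We include the proof because the algorithm follows it.

\begin{lemma}\label{lem:exp}\leavevmode
\begin{enumerate}
\item Every $x\in\Delta(B_\dR\otimes R)$ factors as $y_+y_e^{-1}$, with $y_+\in\Delta(B^+_\dR\otimes R)$ and $y_e\in\Delta(B_e\otimes R)$. The pair is unique up to right multiplication by $\Delta(R)$.
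\item Every $G_E$-stable coset $\Delta(B_\dR^+\otimes R)\,w$ in $\Delta(B_\dR\otimes R)$ contains an invariant element.
\item Suppose $(V_r\otimes B_e)^{G_E}=0$ for all $r$. Sending an invariant $x$ to the cocycle $y_+^{-1}g(y_+)=y_e^{-1}g(y_e)$ defines a bijection
\[
\expBK\colon(F^0\backslash\Delta_\dR)(E\otimes R)\xrightarrow{\ \sim\ }H^1_e(E;\Delta)(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F1), by induction along the filtration.

For (2), suppose $w\in\Delta^r(B_\dR\otimes R)$. Its image in $V_r\otimes(B_\dR/B_\dR^+)\otimes R$ is invariant. By (F2) and exactness of $D_\dR$, this is also the image of an invariant $x_r\in\Delta^r(B_\dR\otimes R)$. The coset of $wx_r^{-1}$ is stable and has a representative in $\Delta^{r+1}$. Conclude by descending induction on $r$.

For (3), the cocycle takes values in $\Delta(R)$ by (F1). It is continuous because it equals $\theta(y_+)^{-1}g(\theta(y_+))$. By (1), its class depends only on $F^0x$. If $x$ and $x'$ give the same class, choose factorizations that give the same cocycle. Then $y'_+y_+^{-1}$ and $y_e'y_e^{-1}$ are invariant. The latter is $1$ by hypothesis, so $x'\in F^0x$. Finally, if a cocycle with values in $\Delta(R)$ has the form $y_e^{-1}g(y_e)$, apply (2) to $w=y_e^{-1}$.
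\end{proof}

\subsection{Semistable points of torsors}\label{torsors}

Let $\pi$ be a unipotent group whose Lie algebra $\gf$ is a Lie algebra in mixed representations, with $\gf=W_{-1}\gf$. Let $P\in H^1_g(E;\pi)(R)$. Choose $\gamma\in P(R)$, and let $c(g)=\gamma^{-1}g(\gamma)$ be its cocycle. Then $\gamma$ identifies $\Oc(P)$ with $\Oc(\pi)\otimes R$. Translations preserve $W$ and act trivially on $\gr\Oc(\pi)$. So $\Oc(P)$ acquires a filtration independent of $\gamma$, with $\gr\Oc(P)=\gr\Oc(\pi)\otimes R$.

The algebra $\Oc(P)$ is a filtered union of mixed representations. To see this, fix $k$. Let $R_0\ni1$ be a finite-dimensional subspace of $R$ containing the matrix coefficients of translation by all $c(g)^{\pm1}$ on $W_k\Oc(\pi)$. The subspace
\[
Q=\sum_{i\le k}W_i\Oc(\pi)\otimes R_0^{\,k+1-i}
\]
is $G_E$-stable, and $\gr_iQ=\gr_i\Oc(\pi)\otimes R_0^{k+1-i}$ is pure of weight $i$. It is de Rham, because an invariant point of $P$ embeds $Q\otimes B_\dR$ equivariantly in $\Oc(\pi)\otimes R\otimes B_\dR$. These subspaces exhaust $\Oc(P)$.

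Let $\gamma^{\gr}$ be the projection $\gr\Oc(P)\to\gr_0\Oc(P)=R$. By Theorem~\ref{thm:path},
\[
\gamma^\st=\tau^\st(\gamma^{\gr})\coloneqq\gamma^{\gr}\circ(\tau^\st_{\Oc(P)})^{-1}
\]
is an invariant point of $P$ over $B_\st\otimes R$. It is \emph{bounded}, meaning that it maps $W_r\Oc(P)$ into $\BB_r\otimes R$ for all $r$. It is the only bounded invariant point. Indeed, by Lemma~\ref{lem:lift} for $Q^\vee$, the restriction of such a point to $Q$ is determined by its restriction to $W_0Q\subset R$.

\subsection{The logarithm on $H^1_g$}\label{log}

Let $\tilde\pi\supset\pi$ be the unipotent group with Lie algebra
\[
\tilde\gf=\sum_{r\ge1}W_{-r}\gf\otimes\Sb_r\ \subset\ \gf\otimes\Qp[s].
\]
Filter it by the intersections with $W_{-r}\gf\otimes\Qp[s]$. The graded pieces are $\gr_{-r}\gf\otimes\Sb_r$. By Lemma~\ref{lem:lift} we have $(\gr_{-r}\gf\otimes\BB_r)^{G_E}=0$, so Lemma~\ref{lem:exp}(3) applies to both $\pi$ and $\tilde\pi$. Multiplication $\Sb_r\otimes B_\dR\to B_\dR$ defines an equivariant homomorphism
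\[
\spe\colon\tilde\pi(B_\dR\otimes R)\to\pi(B_\dR\otimes R).
\]
It preserves points over $B_\dR^+\otimes R$. It identifies $\tilde\pi(B_e\otimes R)$ with the group of bounded points of $\pi$.

Write $\gamma=\gamma^\st y$ with $y\in\tilde\pi(B_e\otimes R)$, so that $c(g)=y^{-1}g(y)$. By Lemma~\ref{lem:exp}(2), there is $y_+\in\pi(B_\dR^+\otimes R)$ with $y_+\spe(y)^{-1}$ invariant. Thus $\gamma y_+^{-1}$ belongs to $F^0P_\dR\coloneqq P(B_\dR^+\otimes R)^{G_E}$. For any $\gamma^\Hd\in F^0P_\dR$, define $\logBK(P)$ and $\mu(P)\in D_\dR(\gf)\otimes R$ by
\[
\logBK(P)=F^0\cdot(\gamma^\Hd)^{-1}\gamma^\st,\qquad
(1+\eps N)\gamma^\st=\gamma^\st\exp(\eps\mu(P)).
\]
Here $1+\eps N$ acts as an automorphism of the coefficient ring $B_\st[\eps]$. Note that $\logBK(P)=F^0\cdot y_+\spe(y)^{-1}$.

\begin{proposition}\label{prop:log}\leavevmode
\begin{enumerate}
\item The map $(\logBK,\mu)$ is injective on $H^1_g(E;\pi)(R)$.
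\item We have $H^1_e(E;\pi)=H^1_f(E;\pi)=\{\mu=0\}$, and there $\logBK=\expBK^{-1}$.
\item A class in $H^1(E;\pi)(R)$ lies in $H^1_g$ if and only if its image in $H^1(E;\tilde\pi)(R)$ lies in $H^1_e$. If that image is $\expBK(\tilde x)$, then the logarithm of the class is $F^0\cdot\spe(\tilde x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $P$ and $P'$ have the same invariants, and put $a=y^{-1}y'\in\pi(B_\st\otimes R)$. We have $(1+\eps N)y=\exp(-\eps\mu)y$, and likewise for $y'$. So $a$ is fixed by $1+\eps N$ and by $\varphi$, and it is defined over $B_e\otimes R$. After multiplying $y'_+$ by an element of $F^0$, we also have $a=y_+^{-1}y'_+$. By (F1), $a\in\pi(R)$, and $c'(g)=a^{-1}c(g)g(a)$.

(2) If $\mu(P)=0$, then $\gamma^\st$ is defined over $B_e\otimes R$. Conversely, let $P\in H^1_f$. Its invariant points over $B_\cris\otimes R$ form a torsor under $\exp(D_\cris(\gf)\otimes R)$. The operator $\varphi-1$ is invertible on $D_\cris(\gf)$, because its kernel lies in $\BB(\gf)^{G_E}=0$. Induction along the lower central series, as in \cite[\S3]{Bes}, gives a point fixed by $\varphi$. This point is bounded, so it is $\gamma^\st$, and $\mu(P)=0$. The last assertion is now the definition of $\expBK$.

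(3) If $P\in H^1_g$, then $c(g)=y^{-1}g(y)=y_+^{-1}g(y_+)$ in $\tilde\pi(B_\dR\otimes R)$. So the image of $P$ is $\expBK(\tilde x)$ with $\tilde x=y_+y^{-1}$. The formula follows, since $\spe$ preserves $F^0$. Conversely, $\spe$ turns a trivialization over $\tilde\pi(B_e\otimes R)$ into one over $\pi(B_\dR\otimes R)$.
\end{proof}

\subsection{Period loops in an axiomatic setting}\label{axiomatic}

Let $\Tc$ be a Tannakian category over $\Qp$ which is \emph{strictly filtered}: its objects carry a finite functorial filtration $W$, compatible with tensor products, for which $\gr$ is exact. We do not assume that graded objects are semisimple. Suppose given an exact tensor functor $\loc$ from $\Tc$ to mixed representations, compatible with $W$. Put $\omega=D_\dR\circ\loc$ and $G=\underline{\Aut}^\otimes(\omega)$, and let $U\subset G$ be the subgroup acting trivially on $\gr$.

By the main result of \cite[\S4]{CDC}, there is a tensor isomorphism $\tau^\Hd\colon\omega\circ\gr\to\omega$ over $E$ that splits $W$ and preserves Hodge filtrations. This is an \emph{arithmetic Hodge path}. It defines a cocharacter of $G$, and $G=U\rtimes\GG_\Hd$, where $\GG_\Hd$ is the centralizer of this cocharacter.

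By (F3), $N$ acts on $D_\dR$ as a tensor derivation. Hence it gives an element $N\in\Lie G$, and a tensor derivation $N^{\gr}$ of $\omega\circ\gr$. Define
\[
\uf=\tau^\st\circ(\tau^\Hd)^{-1}\in U(E),\qquad
\nf=N-\tau^\st N^{\gr}(\tau^\st)^{-1}\in\Lie U .
\]

Let $\pi$ be a unipotent group in $\Tc$ with negative weights, and let $P\in H^1(\Tc;\pi)(R)$. A cocharacter splitting $W$ fixes a point of $P$, since $\GG_m$ has trivial $H^1$ with unipotent coefficients. So the weight filtration of $\Oc(P)$ is the filtration of \ref{torsors}. Put
\[
\gamma^\Hd=\tau^\Hd(\gamma^{\gr}),\qquad c_P(u)=(\gamma^\Hd)^{-1}u(\gamma^\Hd)\quad(u\in U).
\]
The point $\gamma^\Hd$ is fixed by $\GG_\Hd$. It is the only such point, since a point fixed by the cocharacter kills the functions of positive degree. Torsors over $E$-algebras therefore correspond to cocycles on $G$ that are trivial on $\GG_\Hd$. In other words, $P\mapsto c_P$ is an isomorphism $H^1(\Tc;\pi)_E\simeq Z^1(U;\omega(\pi))^{\GG_\Hd}$.

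\begin{theorem}\label{thm:eval}
In the situation of \ref{axiomatic}, we have $\loc P\in H^1_g$ and
\[
\logBK(\loc P)=F^0\cdot c_P(\uf),\qquad
c_P\big(\exp(\eps\nf)\uf\big)=c_P(\uf)\exp\big(\eps\mu(\loc P)\big).
\]
\end{theorem}

\begin{proof}
Since $\tau^\Hd$ preserves Hodge filtrations, $\gamma^\Hd$ kills $F^1\omega(\Oc(P))$. So it is an invariant point over $B_\dR^+\otimes R$, and $\loc P\in H^1_g$. We have $\uf(\gamma^\Hd)=\tau^\st(\gamma^{\gr})=\gamma^\st$, which gives the first formula.

The derivation $N^{\gr}$ preserves the grading and kills $\gr_0\Oc(P)$. So $\exp(\eps N^{\gr})$ fixes $\gamma^{\gr}$, and its conjugate by $\tau^\st$ fixes $\gamma^\st$. The restriction of $\gamma^\st$ to a subobject $Q\subset\Oc(P)$ lies in $D_\st(Q^\vee)\otimes R$, on which $N\in\Lie G$ acts through the coefficients. Therefore
\[
\exp(\eps\nf)\uf(\gamma^\Hd)=\exp(\eps\nf)\gamma^\st=(1+\eps N)\gamma^\st=\gamma^\st\exp\big(\eps\mu(\loc P)\big).\qedhere
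\]
\end{proof}

\section{Computation of \texorpdfstring{$p$}{p}-adic Periods}\label{sec:periods}

\subsection{Conventions on algorithms}\label{algorithms}

An element of a $p$-adically complete ring is \emph{computable} if a program returns its class modulo $p^k$ for each $k$. If $p$ is inverted, a denominator is supplied as well. Computable elements of profinite groups are defined in the same way. When we say that something \emph{can be computed}, we mean that a terminating algorithm produces its program from the programs for the input.

One can confirm that a computable number is nonzero, but we never test whether it is zero. Kernels, images and left inverses of a computable matrix can be computed when its rank is known: wait for a nonzero minor of that size. A \emph{search} tests a countable list of candidates in parallel. It halts provided that a solution exists and that being a solution can be confirmed in finite time.

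We use the standard algorithms for number fields and function fields of curves: factorization, Galois groups, decomposition of primes, class groups and $S$-units. We fix $\overline K$ and a place above $\pf$ by successive choices in finite extensions. Then $\overline K$ is dense in $C$, and $G_E$ is the decomposition group. A Galois representation is \emph{given} if, for some stable lattice, the reduction modulo $p^k$ is computed for each $k$ as a representation of the Galois group of an explicit finite extension.

\subsection{Period rings}\label{rings}

Put $\xi=p-[p^\flat]$ and $A_m=W(\Oc_C^\flat)/\xi^m$. This ring is $p$-adically complete and torsion-free, and $B_m\coloneqq A_m[1/p]$ equals $B_\dR^+/t^m$. The ideal $(p^k,\xi^m)$ contains $[p^\flat]^{k+m}$. If $p^{l-k}\ge k+m$, the isomorphism $\Oc_C^\flat/(p^\flat)^{p^l}\simeq\Oc_C/p$ therefore gives an equivariant isomorphism
\[
A_m/p^k\simeq W_k(\Oc_C/p)\big/\big(p-[p^{1/p^l}]\big)^m ,
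\]
where $W_k$ denotes Witt vectors of length $k$. Elements on the right are represented by tuples of algebraic numbers. So they can be listed, the ring operations and Galois action can be computed, and true equalities can be confirmed by search. Each element comes with an explicit open subgroup fixing it. Taking compatible $p$-power roots lifts it to a computable element of $A_m$. This gives a countable dense supply of computable elements of $B_m$.

The following operations can be computed.

(a) \emph{Inversion} of an invertible element or matrix. Search for an inverse modulo $pA_m$, then use a geometric series. The search also confirms invertibility.

(b) \emph{Division by $t$}, as a map $tB_m\to B_{m-1}$. The sequence $0\to A_{m-1}\xrightarrow{\xi}A_m\to\Oc_C\to0$ stays exact modulo $p^k$, so division by $\xi$ is a search. The logarithms defining $t$ and $ts$ are finite sums in $B_m$, and $t/\xi$ is a unit. In particular, $s$ is computable.

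(c) \emph{Decomposition} of $w\in t^{-r}B_\dR^+$ as in (F1). For a computable $\lambda\in C$, choose $k$ with $p^k\lambda\in p^2\Oc_C$. Compute a compatible system $a^\flat$ of $p$-power roots of $a=\exp(p^k\lambda)$, and put $\ell(\lambda)=p^{-k}\log[a^\flat]$. The series converges in $B_m$ at an explicit rate, since $[a^\flat]-1\in(p^2,\xi)$. We have $\ell(\lambda)\in(B_\cris^+)^{\varphi=p}$ and $\theta(\ell(\lambda))=\lambda$. For $r\ge1$, subtracting
\[
t^{-r}\,\ell(1)^{r-1}\,\ell\big(\theta(t^rw)\big)\in B_e
\]
from $w$ lowers the bound on its pole order. Repeat.

Each computation below uses a bounded number of these operations and of ring operations. The pole orders are bounded in terms of the Hodge--Tate weights and the length of the filtration. So one can fix a sufficiently large $m$ beforehand. We do this, and speak of computing in $B_\dR$.

The next lemma is an explicit form of Tate's theorem \cite{Tat}. Sharper bounds for $m=1$ are in \cite{BSSW}.

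\begin{lemma}\label{lem:tate}
Given $E$, $m$ and $j\in\Z$, one can compute $\beta$ such that $p^\beta$ kills the torsion of the continuous cohomology group $H^1(G_E,A_m(j))$. Consequently $M=A_m(j)$ has the following property:
\begin{equation}\tag{$*$}
\text{every element of $M$ invariant mod $p^{\beta+1}$ is congruent mod $p$ to an invariant.}
\end{equation}
\end{lemma}

\begin{proof}
First take $E=\Qp$ and $m=1$. A torsion class is the coboundary of some $y\in C(j)$ with $gy-y$ integral for all $g$. We must show that $p^\beta y$ is integral up to an invariant. Ax's lemma \cite{Ax} implies that an element of $C$ fixed modulo $\Oc_C$ by a closed subgroup lies within $p^{-2}\Oc_C$ of the fixed field of that subgroup in $\overline\Q_p$. For $j=0$ this gives $\beta=2$.

For $j\ne0$ it gives $p^2y\equiv y'\bmod\Oc_C$ with $y'\in\Qp(\mu_{p^\infty})$. Then $\chi(g)^jg(y')-y'$ is integral for all $g$. There is a stable decomposition
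\[
\Zp[\mu_{p^\infty}]=\Zp[\mu_{p^2}]\oplus\bigoplus_{k\ge3}Z_k ,
\]
where $Z_k$ is spanned by the primitive $p^k$-th roots of unity. Let $\chi(g_k)=1+p^{k-1}$, and put $\alpha=\chi(g_k)^{-j}$. On $Z_k$ we have $1+g_k+\dots+g_k^{p-1}=0$. So the operator $g_k-\alpha$ divides $1+\alpha+\dots+\alpha^{p-1}$, which has valuation $1$. Hence the $Z_k$-component of $py'$ is integral. On the first summand $g_3$ acts trivially, and $\chi(g_3)^j-1$ has valuation $2+v_p(j)$. So $\beta=4+v_p(j)$ works.

If $p^iM'\subset M\subset M'$ and $\beta$ works for $M$, then $\beta+i$ works for $M'$. The induction of $\Oc_C(j)$ from $G_E$ to $G_{\Qp}$ contains $\Oc_E\otimes_{\Zp}\Oc_C(j)\simeq\Oc_C(j)^{[E:\Qp]}$, with quotient killed by the discriminant of $E$. Shapiro's lemma therefore settles the case $m=1$ for every $E$.

The element $\theta(t/\xi)$ has valuation $1/(p-1)$. So $\xi^iA_{i+1}$ lies between $\Oc_C(i)$ and $p^{-i}\Oc_C(i)$, and we have a bound for the first term of
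\[
0\to\xi^iA_{i+1}(j)\to A_{i+1}(j)\to A_i(j)\to0 .
\]
By Tate's theorem, the invariants of $B_i(j)$ are $Et^{-j}$ if $0\le-j<i$, and zero otherwise. They lift to $B_{i+1}(j)$, so the connecting map has torsion image. Hence the sum of bounds for the outer terms is a bound for the middle term. Induct on $i$.

Finally, let $y$ be invariant modulo $p^{\beta+1}$. The cocycle $p^{-\beta-1}(gy-y)$ has torsion class. So $p^{-1}(gy-y)=gy'-y'$ for some $y'\in M$, and $y-py'$ is invariant.
\end{proof}

\begin{proposition}\label{prop:periods}
Given a de Rham representation $(V,\rho)$ and its Hodge--Tate weights $h_1,\dots,h_d$, one can compute a basis of $D_\dR(V)\subset V\otimes B_\dR$ adapted to the Hodge filtration, modulo any prescribed power of $t$.
\end{proposition}

\begin{proof}
Put $\delta=\operatorname{diag}(\chi^{h_i})$. Adapted bases $(e_i)$ correspond to invertible matrices $Y$ over $B_\dR^+$, with columns $t^{h_i}e_i$, satisfying
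\begin{equation}\label{eq:Y}
Y^{-1}\rho(g)\,g(Y)=\delta(g)\qquad(g\in G_E).
\end{equation}
Take $m>\max h_i-\min h_i$. We have $V\otimes B_\dR^+\simeq\bigoplus_i B_\dR^+(h_i)$. By the description of invariants in the last proof, each invertible solution over $B_m$ lifts uniquely to $B_\dR^+$. So it suffices to work over $B_m$.

Let $\beta$ be a common bound in Lemma~\ref{lem:tate} for all $j=h_l-h_i$. Search for an invertible $Y_0$ over $B_m$ satisfying \eqref{eq:Y} modulo $p^{\beta+1}A_m$. Such matrices form a nonempty open set. For each candidate, only finitely many $g$ need to be checked. So the search halts.

Fix $i$, and consider the two stable lattices
\[
M=(Y_0A_m^d)(-h_i),\qquad M_0=\bigoplus_lA_m(h_l-h_i).
\]
They are isomorphic modulo $p^{\beta+1}$ by the choice of $Y_0$. They are also isomorphic after inverting $p$, because $V$ is de Rham. Let $I(M)$ be the image of $(M/p^{\beta+1})^{G_E}$ in $M/p$. It contains $M^{G_E}/p$, and $(*)$ says that the two are equal. Since $M_0$ satisfies $(*)$,
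\[
\dim_{\mathbb F_p}I(M)=\dim_{\mathbb F_p}I(M_0)=\dim_{\Qp}M_0[1/p]^{G_E}=\dim_{\mathbb F_p}M^{G_E}/p<\infty .
\]
So $M$ satisfies $(*)$ too. By induction on $k$, an element of $M$ that is invariant modulo $p^{\beta+k}$ is congruent modulo $p^k$ to an invariant.

Let $y_1\in M$ be the $i$th column of $Y_0$. Given $y_k$ invariant modulo $p^{\beta+k}$, search for $y_{k+1}\equiv y_k\bmod p^k$ that is invariant modulo $p^{\beta+k+1}$. We have just shown that one exists. The limit is a computable invariant, congruent to $y_1$ modulo $p$. As $i$ varies, these limits are the columns of an invertible solution of \eqref{eq:Y}.
\end{proof}

The coordinates of a computable invariant vector $w$ in this basis are $t^{h_i}(Y^{-1}w)_i\in E$. So we can also compute the matrices of maps and brackets on the spaces $D_\dR$.

\begin{theorem}\label{thm:exp}
Let $\Delta$ be as in Lemma~\ref{lem:exp}(3). Suppose $\Lie\Delta$ is given, together with its bracket, its filtration, and the Hodge--Tate weights of the $V_r$. Then one can compute elements $g_1,\dots,g_d\in G_E$, an affine space $\mathcal X\subset\Res_{E/\Qp}\Delta_\dR$ mapping isomorphically onto $\Res_{E/\Qp}F^0\backslash\Delta_\dR$, and polynomial maps
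\[
\Psi\colon\mathcal X\times\Delta\to\Delta^d,\qquad\Xi\colon\Delta^d\to\mathcal X\times\Delta
\]
with the following property. Let $c$ be a cocycle with values in $\Delta(R)$, and put $\mathbf c=(c(g_i))_i$ and $(x,a)=\Xi(\mathbf c)$. Then $[c]\in H^1_e$ if and only if $\Psi(x,a)=\mathbf c$, and in that case $[c]=\expBK(x)$.
\end{theorem}

\begin{proof}
\emph{Generators.} Let $E'/E$ be a finite Galois extension containing $\mu_p$, such that $G_{E'}$ acts trivially on the given lattice modulo $p$. Let $E'(p)$ be its maximal pro-$p$ extension. The group $G_{E'(p)}$ acts trivially on $\Delta$ and has no nonzero continuous homomorphism to $\Qp$. So every cocycle factors through $\Gal(E'(p)/E)$. Let the $g_i$ be computable lifts of the elements of the finite group $\Gal(E'((E'^\times)^{1/p})/E)$. By the Frattini argument they generate $\Gal(E'(p)/E)$. Hence $\mathbf c$ determines $c$.

\emph{Coordinates.} Using Proposition~\ref{prop:periods}, lift a basis of each $D_\dR(V_r)/F^0$ to $D_\dR(\Lie\Delta^r)$. All ranks involved are known from the Hodge--Tate weights. Let $\xf$ be the span of these lifts, and put $\mathcal X=\Res_{E/\Qp}\exp(\xf)$. Multiplication $F^0\Delta_\dR\times\exp(\xf)\to\Delta_\dR$ is an isomorphism, and its inverse is computed level by level.

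Choose $\Qp$-linear coordinates on $\xf\oplus\Lie\Delta$ adapted to the filtration, and give degree $r$ to those of level $r$. Let $\mathcal P$ be the resulting polynomial ring. For any $\Qp$-algebra $B$, the set
\begin{equation}\label{eq:filtered}
\exp\Big(\sum_r\Lie\Delta^r\otimes B\otimes\mathcal P_{\le r}\Big)
\end{equation}
is a group, by the Campbell--Hausdorff formula. For $B=B_\dR$ it contains the tautological points $x$ and $a$.

\emph{The map $\Psi$.} We factor $x=y_+y_e^{-1}$ inside \eqref{eq:filtered}, starting from $y_+=y_e=1$. Suppose $y_+^{-1}xy_e$ lies in $\Delta^r$. Apply \ref{rings}(c) to each coefficient of its component of level $r$, and so write that component as $w_+-w_e$. Replace $y_+$ by $y_+\exp(w_+)$ and $y_e$ by $y_e\exp(w_e)$. Now $y_+^{-1}xy_e$ lies in $\Delta^{r+1}$. When this process ends, put
\[
\Psi(x,a)=\big(a^{-1}\,\theta(y_+)^{-1}\,g_i(\theta(y_+))\,g_i(a)\big)_i .
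\]
Its coefficients are computable elements of $C$ that lie in $\Qp$, so they are computable in $\Qp$. The factorization specializes to any $R$-point. By Lemma~\ref{lem:exp}(3), and because $\Delta(R)$ acts freely on cocycles, $\Psi$ is a bijection from $R$-points onto the tuples $\mathbf c$ with $[c]\in H^1_e$. (The action is free because $V_r^{G_E}=0$ for all $r$.) The same holds for each quotient $\Delta/\Delta^{r+1}$.

\emph{The map $\Xi$.} By \eqref{eq:filtered}, the component of $\Psi$ of level $r$ has degree at most $r$. It is therefore the sum of a linear map $L_r$ in the variables of degree $r$ and a polynomial in the variables of lower degree. Injectivity of $\Psi$ for $\Delta/\Delta^{r+1}$ shows that $L_r$ is injective. So we can compute a left inverse of $L_r$. Back substitution gives a polynomial map $\Xi$ with $\Xi\Psi=\mathrm{id}$, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor:path}
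Given a mixed representation $M$, with its weight filtration and the Hodge--Tate weights of its graded pieces, one can compute $\tau^\st_M\colon D_\dR(\gr M)\to D_\dR(M)$.
\end{corollary}

\begin{proof}
The splittings of $W$ form a torsor under $\pi=1+W_{-1}\End(\gr M)$. Choose a splitting $\gamma$ over $\Qp$, with cocycle $c$. Then $\tau_M^\st=\gamma\spe(y)^{-1}$, where $y\in\tilde\pi(B_e)$ is the unique element with $c(g)=y^{-1}g(y)$. Apply Theorem~\ref{thm:exp} to $\tilde\pi$, and let $(x,a)=\Xi(\mathbf c)$. In the notation of its proof, $y=y_e(x)a$.
\end{proof}

\section{Applications to Chabauty--Kim}\label{sec:CK}

\subsection{Proof of Theorem A}\label{proofA}

In the motivic case, extend the coefficients of $\Tc_S$ to $\Qp$. This changes neither $G$ over $E$ nor the functor $H^1$ on $\Qp$-algebras. Pure objects are semisimple, by \cite[\S3]{CDC} for motivic structures and by Faltings' theorem for Galois representations. Their realizations are therefore summands of sums of tensor products of Artin representations, Tate modules of abelian varieties, and their duals.

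The Tate module of an abelian variety over $E$ is pure of weight $-1$ in the sense of \ref{mixed}, whatever its reduction. This is the weight--monodromy theorem for abelian varieties; see \cite{CI}, and \cite{BL} for the formulation used here. So $\loc_\pf$ takes values in mixed representations, and Theorem~\ref{thm:eval} gives the two formulas. They determine $\loc_\pf P$ by Proposition~\ref{prop:log}(1).

If $\pf\notin S$, all objects are crystalline. Then $\nf=0$, and by Theorem~\ref{thm:path} the path $\tau^\st$ is the arithmetic crystalline path of \cite[\S5]{CDC}.\qed

\medskip

For the Galois category we have $H^1(\Tc_S;\pi)=H^1_{f,S}(K;\pi)$. Indeed, for $P\in H^1_{f,S}$ the subspaces $Q$ of \ref{torsors}, formed with the global cocycle, belong to $\Tc_S$. Conversely, a torsor in $\Tc_S$ satisfies the local conditions by Theorem~\ref{thm:eval} and Proposition~\ref{prop:log}(2).

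The proof of Theorem B occupies \ref{lem:presentation}--\ref{conclusion}. We write $\Phi^k\Gamma$ for the Frattini series of a finitely generated pro-$p$ group $\Gamma$.

\begin{lemma}\label{lem:presentation}
Suppose that the tower of finite groups $\Gamma/\Phi^k\Gamma$ can be computed, and that $h^2=\dim H^2(\Gamma,\mathbb F_p)$ is finite and known. Then one can compute a surjection $\mathcal F\to\Gamma$ from a free pro-$p$ group, and finitely many elements that normally generate its kernel.
\end{lemma}

\begin{proof}
Lift a basis of $\Gamma/\Phi\Gamma$ through the tower. This gives a minimal surjection $\mathcal F\to\Gamma$; let $\mathcal R$ be its kernel. The image $\mathcal R_k$ of $\mathcal R$ in $\mathcal F/\Phi^k\mathcal F$ is the kernel of the map to $\Gamma/\Phi^k\Gamma$, so it can be computed. The spaces $\mathcal R_k/\mathcal R_k^p[\mathcal R_k,\mathcal F]$ form a surjective system. Its limit $\mathcal R/\mathcal R^p[\mathcal R,\mathcal F]$ is dual to $H^2(\Gamma,\mathbb F_p)$. Wait until the dimension reaches $h^2$, and then lift a basis through the $\mathcal R_k$. The limits normally generate $\mathcal R$; see \cite[\S3.9]{NSW}.
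\end{proof}

\subsection{Fundamental group and path torsors}\label{fundamental}

Let $\Pi$ be the geometric pro-$p$ fundamental group of $X$ at $b$. The characteristic subgroup $\Phi^k\Pi$ defines a pointed cover $X_k\to X$ over $K$. Geometrically, $X_{k+1}\to X_k$ is the maximal elementary abelian \'etale $p$-cover, and its degree is known from the genus and the number of punctures of $X_k$. So it can be found by searching through the pointed covers of $X_k$. This computes the tower $\Pi/\Phi^k\Pi$, its Galois action, and generators of the inertia groups at the punctures. For an algebraic point $z\in X(E)$, a choice of compatible points above $z$ computes a cocycle for the Kummer class $\kappa(z)\in H^1(E;\pi)$.

We have $h^2(\Pi)=1$ if $X$ is proper, and $h^2(\Pi)=0$ otherwise. So Lemma~\ref{lem:presentation} presents $\Pi$. Let $I$ be the augmentation ideal of $\Zp[[\Pi]]$, and put $\mathcal A=(\Zp[[\Pi]]/I^{n+1})[1/p]$. This is the quotient of a truncated free algebra by the ideal of the relation. The Lie algebra $\gf=\Lie\pi\subset\mathcal A$ is generated by the logarithms of the generators. The subspace $W_{-2}\gf$ is spanned by $[\gf,\gf]$ and the logarithms of the inertia generators, and
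\[
W_{-r}\gf=\sum_{i+j=r,\ i,j\ge1}[W_{-i}\gf,W_{-j}\gf]\qquad(r\ge3).
\]

All dimensions and Hodge--Tate weights here are known in advance. Indeed, $\gr\gf$ is the depth $n$ quotient of the Lie algebra with generators $a_i,b_i$ for the handles and $c_j$ for the punctures, and the single relation $\sum[a_i,b_i]+\sum c_j=0$; see \cite{Lab} for the proper case. Over $C$, these generators can be taken with Hodge--Tate weights $0,1,1$ respectively. By \ref{algorithms}, we can therefore compute $\mathcal A$ and $\gf$ with all their structures. In particular, Theorem~\ref{thm:exp} applies to $\pi$ and to $\tilde\pi$ at every place above $p$.

\subsection{The global cohomology scheme}\label{global}

Let $T$ consist of $S$ and the places above $p$ and $\infty$. Let $L/K$ be generated by $\mu_{2p}$ and the field cut out by $\Pi/\Phi\Pi$. Let $L'$ be the maximal pro-$p$ extension of $L$ unramified outside $T$, and put
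\[
\Gamma=\Gal(L'/K),\qquad\Gamma'=\Gal(L'/L).
\]
Automorphisms of $\Pi$ that are trivial on $\Pi/\Phi\Pi$ form a pro-$p$ group. So the action of $G_{K,T}$ on $\Pi$ factors through $\Gamma$. As in the proof of Theorem~\ref{thm:exp}, so does every cocycle with values in $\pi(R)$.

Kummer theory computes the Frattini tower of $\Gamma'$. Since $L$ is totally imaginary and $T$ contains the places above $p$, the Euler characteristic formula \cite[\S\S8.7, 10.4]{NSW} reads
\[
\dim H^2(\Gamma',\mathbb F_p)=\dim H^1(\Gamma',\mathbb F_p)-1-\tfrac12[L:\Q].
\]
Lemma~\ref{lem:presentation} thus gives a surjection $\mathcal F\to\Gamma'$, with free generators $f_1,\dots,f_e$ and finitely many relators $\rho_j$.

\subsubsection{Cocycles on the free group}

Let $I^\circ$ be the image of $I$ in $\mathcal A$. Let $\mathcal P^\circ$ be the polynomial ring over $\Zp$ on the coordinates of $e$ generic elements $\zeta_1,\dots,\zeta_e$ of $1+I^\circ$. These elements lie in the $\Gamma$-stable pro-$p$ group
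\[
J=1+\sum_{i=1}^n(I^\circ)^i\otimes_{\Zp}\mathcal P^\circ_{\le i},
\]
where degree now means ordinary degree. Since $J\rtimes\Gamma'$ is pro-$p$, the assignment $f_i\mapsto(\zeta_i,f_i)$ extends to $\mathcal F$. This defines a cocycle $c$ with $c(f_i)=\zeta_i$.

For $w\in\mathcal F$, the value $c(w)$ is a polynomial of degree at most $n$. It is computable if $w$ is. Indeed, modulo $p^k$ the pairs $(\zeta_i,f_i)$ generate an explicit finite $p$-subgroup of $(1+I^\circ\otimes_{\Zp}\mathcal P^\circ/p^k)\rtimes\Aut(I^\circ/p^k)$, and we need only the image of $w$ in it.

Specializing the $\zeta_i$ to points of $\pi(R)$ gives a cocycle whose values lie in $\pi(R)$, by density of the finite words in $\mathcal F$. Hence $Z^1(\mathcal F;\pi)=\pi^e$.

\subsubsection{Cocycles on $\Gamma$}

Choose a set $\Sigma\ni1$ of computable representatives for $\Gamma/\Gamma'$, and write $\hat c(w)=(c(w),w)\in\pi\rtimes\Gamma$. A cocycle on $\Gamma$ amounts to values $c(f_i)$ and $c(\sigma)$, for $\sigma\in\Sigma$, subject to
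\begin{gather*}
c(1)=c(\rho_j)=1,\qquad
\hat c(\sigma)\hat c(f_i)\hat c(\sigma)^{-1}=\hat c(\sigma f_i\sigma^{-1}),\\
\hat c(\sigma)\hat c(\sigma')=\hat c(w)\hat c(\sigma'')\quad\text{whenever }\sigma\sigma'=w\sigma''\text{ with }w\in\Gamma',\ \sigma''\in\Sigma .
\end{gather*}
Here elements of $\Gamma'$ are lifted to $\mathcal F$. These are finitely many computable polynomial equations. Evaluation at any computable element of $\Gamma$ is a computable polynomial map.

\subsubsection{Cohomology classes}

Let $w_1,\dots,w_l$ list the $f_i$ and the $\sigma$. Put $V_r=\gr_{-r}\gf$. By weights $V_r^\Gamma=0$, so the map $\partial_r\colon V_r\to V_r^l$, $v\mapsto(w_iv-v)_i$, is injective. Compute a left inverse $\lambda_r$. In a basis adapted to $W$, let $c_r\in V_r^l\otimes R$ be the component of level $r$ of $(\log c(w_i))_i$.

Twisting $c$ by $\exp(\alpha)$, with $\alpha\in W_{-r}\gf\otimes R$, fixes $c_i$ for $i<r$ and adds $\partial_r(\bar\alpha)$ to $c_r$. So every class contains exactly one cocycle with $\lambda_r(c_r)=0$ for all $r$. Adding these linear equations presents $H^1(G_{K,T};\pi)$ as a closed subscheme of $\pi^l$.

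\subsection{Algebraic de Rham coordinates}\label{coordinates}

Suppose that $\pf\notin S$ is unramified over $p$. Let $\pi^{\mathrm{DR}}$ be the depth $n$ quotient of the de Rham fundamental group, and let $j$ be the unipotent Albanese map to $F^0\backslash\pi^{\mathrm{DR}}_E$. We use three results from \cite[\S\S1--2 and Theorem 1]{Kim09}, the first of which rests on \cite{Ols}.
\begin{enumerate}
\item There is an isomorphism $\iota\colon\pi_\dR\simeq\pi_E^{\mathrm{DR}}$ of groups, preserving $F^0$, such that $\iota(\logBK\kappa(z))=j(z)$ for all $\pf$-integral $z$.
\item On the residue disc of $b$, we have $j(z)=F^0\cdot(\gamma_z^\Hd)^{-1}\mathcal I(z)$. Here $\gamma_z^\Hd$ is a point in $F^0$ of the de Rham path torsor, and $\mathcal I(z)$ is parallel transport.
\item A nonzero function on $F^0\backslash\pi_E^{\mathrm{DR}}$ pulls back to a nonzero power series on that disc.
\end{enumerate}

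\subsubsection{Computing $j$ near $b$}

Suppose first that $X$ is affine. Choose forms $\omega_i$ representing a basis of $H^1_\dR(X)$, with dual basis $A_i$ of $H=H^1_\dR(X)^\vee$. The universal unipotent connection $\mathcal E_k$ of depth $k$ is the trivial bundle with fiber $\bigoplus_{i\le k}H^{\otimes i}$ and connection $d-\sum A_i\omega_i$. The path torsors consist of the grouplike elements in the fibers of $\mathcal E_n$.

Hadian \cite[Lemma 3.6]{Had} characterizes the Hodge filtrations on the canonical logarithmic extensions of the $\mathcal E_k$. They are the unique filtrations by subbundles that satisfy Griffiths transversality, have $1\in F^0\mathcal E_{k,b}$, and make each
\[
0\to H^{\otimes k}\otimes_K\Oc\to\mathcal E_k\to\mathcal E_{k-1}\to0
\]
an exact sequence of filtered bundles. The extensions and filtrations are finite data over $K$, and these conditions are decidable. So a search finds them; see \cite{Bea} for explicit versions. We thus obtain $F^0\pi^{\mathrm{DR}}$, and a point $\gamma_z^\Hd$ for each algebraic $z$, exactly. If $X$ is proper, remove a closed point other than $b$, and then divide by the ideal generated by the residues. The Hodge filtrations pass to this quotient.

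Expand the $\omega_i$ in a local parameter at $b$. These are algebraic power series, so Hensel's lemma gives an explicit disc on which they converge, with explicit bounds on the coefficients. Integrating $n$ times multiplies the bound on the $k$th coefficient by at most $k^n$. So $\mathcal I(z)$, and hence $j(z)$, can be computed for algebraic $z$ in a smaller closed disc $\mathcal D$.

\subsubsection{Interpolation}

As in the proof of Theorem~\ref{thm:exp}, choose a subspace $\xf'\subset\Lie\pi^{\mathrm{DR}}$ with $\exp(\xf')\simeq F^0\backslash\pi^{\mathrm{DR}}$. The projection $\Lie\pi^{\mathrm{DR}}\to\xf'$ is an explicit polynomial map, say of degree $D$. Since $\iota$ is linear on Lie algebras, the induced isomorphism $\bar\iota\colon\xf\to\xf'_E$ has degree at most $D$.

For algebraic $z\in\mathcal D(E)$ we can compute $x_z=\logBK\kappa(z)\in\xf$, by \ref{fundamental} and Theorem~\ref{thm:exp}. We can also compute $\bar\iota(x_z)=j(z)$. A nonzero power series has finitely many zeros on $\mathcal D$, so by (3) the points $x_z$ are Zariski dense in $\xf$. Hence there is a finite set of points $z$ on which the matrix of monomials of degree at most $D$ in $x_z$ is invertible. A search finds such a set, and solving the linear system computes $\bar\iota$.

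\subsection{Conclusion}\label{conclusion}

We can now prove Theorem B. Start from the presentation of $H^1(G_{K,T};\pi)$ in \ref{global}. For each place $v$ above $p$, apply Theorem~\ref{thm:exp} over $K_v$, with $\Delta=\pi$ if $v\notin S$ and $\Delta=\tilde\pi$ if $v\in S$. The tuple $\mathbf c_v$ of values at the local generators is a computable polynomial function of the global cocycle. Add the equations
\[
\Psi_v\,\Xi_v(\mathbf c_v)=\mathbf c_v\qquad(v\mid p).
\]
By Proposition~\ref{prop:log}(2) and (3), they cut out $H^1_{f,S}(K;\pi)$ as a scheme.

Let $x$ be the first component of $\Xi_\pf(\mathbf c_\pf)$. By the same proposition, $\LocReal$ is $F^0\cdot x$ if $\pf\notin S$, and $F^0\cdot\spe(x)$ if $\pf\in S$. The linear map $\spe\colon D_\dR(\tilde\gf)\to D_\dR(\gf)$ is computable because $s$ is. So $\LocReal$ is a computable polynomial map. By \ref{proofA}, it is evaluation at $\uf_\pf$.

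The path torsor of an algebraic point $z\in X(E)$ is de Rham \cite{BL}. Applying $\Xi$ for $\tilde\pi$ to its cocycle, followed by $\spe$, computes $\logBK\kappa(z)$. When $\pf\notin S$ is unramified, composing with $\bar\iota$ gives algebraic de Rham coordinates.

Finally, Kim states [H] for a projective curve over $\Q$ and a prime $p\notin S$. He uses the subscheme of $H^1_{f,S}$ on which the abelianized class is locally trivial at all $v\ne p$. This is all of $H^1_{f,S}$, because the rational Tate module of an abelian variety has no local $H^1$ at $v\neq p$. So [H] holds.\qed

\end{document}
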